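# T-duality of D-brane action at all orders of α′ in bosonic string theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The couplings of the graviton, dilaton and B-field to a bosonic D-brane are known at order α′. We find them to all orders in α′, at second order in the fields. The α′-corrected Buscher rules, applied on a flat background with a slowly varying torus, give a differential identity for these couplings. It fixes the action up to one scalar power series, and at order α′² up to one number. The disk-level S-matrix element determines the series in closed form.

## 1 Introduction and results

T-duality maps the effective action of a D$_p$-brane to that of a D$_{p\pm1}$-brane, and so it relates gravity couplings to B-field and dilaton couplings. In the bosonic string the Buscher rules themselves have α′ corrections [1]. Garousi, Ghodsi, Houri and Jafari [2] used the corrected rules to complete the gravity couplings of [3]. Their correction to the Dirac–Born–Infeld (DBI) action is

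$$
\begin{aligned}
S^{(1)}_{D_p}=-\frac{\alpha' T_p}{2}\int d^{p+1}x\,e^{-\phi}\sqrt{-\tilde G}\Big[&\tilde R+\Omega^{i}{}_a{}^a\Omega_{ib}{}^b-\Omega^i{}_{ab}\Omega_i{}^{ab}+2\Omega^{i}{}_a{}^a\partial_i\phi+(\partial\phi)^2\\
&-\tfrac18\big(H_{abc}^2+H_{abi}^2+H_{aij}^2\big)+\tfrac1{24}H_{ijk}^2\Big].
\end{aligned}\tag{1.1}
$$

Here $a,b,c$ are world-volume indices, $i,j,k$ are transverse indices, $\tilde R$ is the induced scalar curvature and $\Omega$ is the second fundamental form. It was shown in [2] that (1.1) is T-duality invariant at second order in the fields, and that it reproduces the disk amplitude of two massless closed strings through order α′. We use both results.

Later work extended the order α′ action to more powers of the gauge field and the B-field [4, 5]. At order α′² the pure gravity couplings of the bosonic brane were extracted from the two-graviton amplitude in [6]. In type II theory the couplings at this order are known at second order in the fields [7, 8], and for the D3-brane up to fourth order [9]. As far as we know, the bosonic B-field and dilaton couplings have not been found beyond order α′. Nor is it known how much of the action T-duality determines at higher orders. We answer both questions for the quadratic couplings.

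Brane couplings depend on the choice of bulk fields, so we fix that choice first. Let

$$
\hat R_{\mu\nu\rho\lambda}=R_{\mu\nu\rho\lambda}-Q_{\mu\nu\rho\lambda},\qquad Q_{\mu\nu\rho\lambda}=\nabla_{[\rho}H_{\lambda]\mu\nu}.
$$

Through order α′ we use the bulk action of [10, 1], as in [2]. It does not correct the propagators. The sphere three-point amplitude stops at order α′², and we represent its last term by

$$
\frac1{2\kappa^2}\int d^{26}x\,e^{-2\phi}\sqrt{-G}\;\frac{\alpha'^2}{24}\,\hat R_\mu{}^\nu{}_\alpha{}^\beta\,\hat R_\nu{}^\rho{}_\beta{}^\gamma\,\hat R_\rho{}^\mu{}_\gamma{}^\alpha .\tag{1.2}
$$

For three on-shell gravitons this is the coupling of [11]. All other bulk terms are at least quartic in the fields.

Let $D^\mu{}_\nu$ equal $+1$ along the brane and $-1$ transverse to it. Define

$$
\mathcal R_{\mu\nu\rho\lambda}=\hat R_{\mu\nu\alpha\beta}D^\alpha{}_\rho D^\beta{}_\lambda,\qquad r_{\mu\rho}=\mathcal R_{\mu\nu\rho}{}^{\nu},\qquad r=r^\mu{}_\mu ,
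$$

and the six bilinears

$$
\begin{aligned}
I_s&=r^2, & I_t&=\mathcal R_{\mu\nu\rho\lambda}\mathcal R^{\mu\nu\rho\lambda}, & I_u&=\mathcal R_{\mu\nu\rho\lambda}\mathcal R^{\rho\lambda\mu\nu},\\
J_s&=4\mathcal R_{\mu\nu\rho\lambda}\mathcal R^{\nu\rho\lambda\mu}, & J_t&=4r_{\mu\nu}r^{\nu\mu}, & J_u&=4r_{\mu\nu}r^{\mu\nu}.
\end{aligned}
$$

The operators $s=\alpha'\nabla_a\otimes\nabla^a$, $t=-\frac{\alpha'}2\nabla_\mu\otimes\nabla^\mu$ and $u=-s-t$ place one derivative on each factor of a bilinear. Functions of them are understood as power series. The action we find beyond order α′ is

$$
S^{(\ge2)}_{D_p}=-\frac{\alpha'^2T_p}{128}\int d^{p+1}x\,e^{-\phi}\sqrt{-\tilde G}\,\big[\mathcal L_0+\Psi(s,t)\,\mathcal L_1\big],\tag{1.3}
$$

$$
\begin{aligned}
\mathcal L_0&=\Big(1-\frac{2u}{1-s}\Big)I_s+\Big(1-\frac{2u}{1-t}\Big)I_t-\frac{2}{1-u}I_u,\\
\mathcal L_1&=\sum_{\rm cyc}\Big[(1+2s)J_s-\Big(1+\frac{2tu}{1-s}\Big)I_s\Big]+4\alpha'\big(\mathcal R_{\mu\nu\rho\lambda}+\mathcal R_{\rho\lambda\mu\nu}\big)D^{\nu\kappa}\nabla^\mu\nabla_\kappa r^{\rho\lambda}.
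\end{aligned}
$$

The sum runs over cyclic permutations of $s,t,u$.

To state the result precisely, call a brane action *admissible* if it has these properties:

- It is a local series in α′, covariant and gauge invariant, and has the same form for every $p$.
- Its quadratic terms agree through order α′ with the DBI action plus (1.1).
- It is invariant under the full nonlinear T-duality transformations.

As in [2], we take as a premise that the disk effective action of string theory is admissible. We show the following.

**(a)** Up to total derivatives and terms that vanish by the field equations, the quadratic part of any admissible action beyond order α′ is (1.3), for some power series $\Psi$. Thus T-duality leaves at most $n-1$ constants at order $\alpha'^n$, and these can be read off from the gravity couplings.

**(b)** In string theory

$$
\Psi=\frac1{st}\left[\frac{\Gamma(1+s)\Gamma(1+t)}{\Gamma(1+s+t)}-1\right]=-\zeta(2)-\zeta(3)\,u+\cdots.\tag{1.4}
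$$

With this choice the action reproduces the disk amplitude of any two massless closed strings exactly.

**(c)** For every $\Psi$, the action is T-duality invariant at second order in the fields. No correction to the Buscher rules beyond that of [1] is needed at this order.

The first new term, after use of the linearized field equations, is

$$
\begin{aligned}
S^{(2)}_{D_p}=-\frac{\alpha'^2T_p}{128}\int d^{p+1}x\,e^{-\phi}\sqrt{-\tilde G}\Big[&16\big(R^{ab}{}_{ab}+2\nabla^a\nabla_a\phi\big)^2-R_+^2+3R_-^2+3Q_+^2-Q_-^2\\
&-\frac{\pi^2}{6}\sum_{\rm cyc}(J_s-I_s)\Big].
\end{aligned}\tag{1.5}
$$

Here $R_\pm^2$ and $Q_\pm^2$ are the parts of the full squares that come from components with an even ($+$) or odd ($-$) number of transverse indices. T-duality fixes the whole first line. Only the number $\pi^2/6$ comes from the amplitude, and it multiplies the type II coupling, as was observed for gravitons in [6]. The denominators $1-s$ and $1-t$ in (1.3) vanish at the open and closed string tachyon masses. They too follow from the corrected Buscher rules.

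These results concern quadratic couplings on a brane without background flux. We do not determine the terms of higher order in the fields, and we do not claim that every $\Psi$ has a nonlinear completion.

In section 2 we express T-duality as a condition on the on-shell action. In section 3 we derive and solve the differential identity. In section 4 we convert the solution into the action (1.3). Appendix A treats the disk amplitude.

## 2 T-duality

Consider a flat brane in flat space, and write $e_{\mu\nu}=h_{\mu\nu}+B_{\mu\nu}$. In the string frame, every massless plane wave is gauge equivalent to a sum of waves

$$
e_{\mu\nu}=\epsilon_\mu\bar\epsilon_\nu\,e^{ik\cdot x},\qquad \phi=\tfrac14e^\mu{}_\mu,\qquad k^2=k\cdot\epsilon=k\cdot\bar\epsilon=0.\tag{2.1}
$$

Take two such waves and complete their sum to a solution of the bulk equations at second order. Then solve for the open string fields and evaluate the brane action. The term bilinear in the waves is

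$$
-T_p\int d^{p+1}x\;\mathcal A\;e^{i(k_1+k_2)\cdot x}.
$$

This defines the S-matrix element $\mathcal A$. It is invariant under $\epsilon\to\epsilon+k$ and under $\bar\epsilon\to\bar\epsilon+k$ for each wave. On the waves, $s=\frac{\alpha'}2k_1\cdot Dk_1$, $t=\frac{\alpha'}2k_1\cdot k_2$ and $u=\frac{\alpha'}2k_1\cdot Dk_2$.

A T-duality invariant action takes the same value on dual solutions. At generic momenta the second-order fields and the open string fields are fixed by the waves, up to gauge transformations. So we need the transformation of the waves only.

Let $y$ be a Killing direction with $G_{yy}=e^{2\sigma}$. Let $V_\mu$ and $W_\mu$ be the vectors that come from the metric and the B-field, with field strengths $V_{\mu\nu}$ and $W_{\mu\nu}$. The corrected rules of [1] are

$$
\sigma\to-\sigma+\alpha'(\nabla\sigma)^2,\qquad V_\mu\to W_\mu+\alpha'W_{\mu\nu}\nabla^\nu\sigma,\qquad W_\mu\to V_\mu+\alpha'V_{\mu\nu}\nabla^\nu\sigma .\tag{2.2}
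$$

The base metric and the reduced dilaton are invariant. The omitted terms of order α′ are at least quadratic in $V$, $W$ and $H$. We compose the duality with $y\to-y$. On a constant background it then acts on (2.1) by

$$
\bar\epsilon_y\to-\bar\epsilon_y,\qquad D_{yy}\to-D_{yy}.\tag{2.3}
$$

Now take two admissible actions, and let $\Delta\mathcal A$ be the difference of their S-matrix elements. At each order in α′ it is a polynomial in the momenta. To see this, note that the actions differ by vertices of order $\alpha'^n$ with $n\ge2$:

- A vertex linear in a closed string field has $2n\geq4$ momenta, all transverse. At most two contract with the field, so the vertex contains a factor $t$.
- A vertex with one closed and one open string field has $2n+1\geq5$ momenta and at most three indices. It contains a factor $s$.
- A vertex with two open string fields contains at least $s^2$ times the kinetic operator.

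Hence every exchange diagram with such a vertex loses its pole. Up to total derivatives, the difference of the on-shell Lagrangians is the local bilinear obtained from $\Delta\mathcal A$ by $k\to-i\nabla$. This statement is covariant, so it holds in any frame of flat space.

The polynomial $\Delta\mathcal A$ is built from contractions $v\cdot w$ and $v\cdot Dw$ of polarizations and momenta. We may work near $p=12$, where the contractions obey no Gram relations. Dualizing a direction in which no vector has a component shows that the coefficients are independent of $p$.

Next give $y$ components to two polarizations only, and apply (2.3). If one is barred and the other is not, invariance excludes $v\cdot w$. If they are of the same type, it excludes $v\cdot Dw$. What remains are the Lorentz invariants of four vectors $\xi_i$ with null momenta $p_i$:

$$
\begin{aligned}
(\xi_1,p_1)&=(\epsilon_1,k_1),&(\xi_2,p_2)&=(D\bar\epsilon_1,Dk_1),\\
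(\xi_4,p_4)&=(\epsilon_2,k_2),&(\xi_3,p_3)&=(D\bar\epsilon_2,Dk_2).
\end{aligned}\tag{2.4}
$$

These satisfy $\sum_ip_i=0$. Thus $\Delta\mathcal A$ has the form of a gauge invariant four-photon amplitude, as in the doubling trick of [12]. From now on $i,j,m$ label these four legs.

## 3 T-dual completion of the couplings

Linear T-duality leaves much freedom in $\Delta\mathcal A$. The nonlinear rules normally relate quadratic couplings to unknown cubic ones. We avoid the unknown couplings by choosing a background that is flat both before and after the duality.

### 3.1 The differential identity

Let $y,z$ be two Killing directions, and let $c$ be a constant vector orthogonal to them. We work to first order in $c$, with

$$
ds^2=dx^2+(dy+\ell\,dz)^2+(dz+\ell\,dy)^2,\qquad\ell=c\cdot x,\qquad B=\phi=0.\tag{3.1}
$$

In this orthonormal frame the spin connection has two components. They act on a vector $v$ by

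$$
\omega_yv=(c\cdot v)\,\hat z-v_z\,c,\qquad\omega_zv=(c\cdot v)\,\hat y-v_y\,c .
$$

The curvature is $O(c^2)$.

Take each of $\hat y,\hat z,c$ to be either tangent or transverse to the brane, with eigenvalues $D_y,D_z,D_c$ of $D$. Impose

$$
D_yD_zD_c=1.\tag{3.2}
$$

Then $D\omega_AD=D_A\omega_A$ for $A=y,z$. So $D$ is parallel along the brane, and the brane is a flat plane in flat space.

Duality along both $y$ and $z$ sends $c\to-c$ and reverses $D_y$ and $D_z$. It preserves (3.2) and does not generate a dilaton at this order. The dual configuration is therefore also a flat brane in flat space. On both sides the difference of the two actions is determined by $\Delta\mathcal A$ alone.

Consider waves that are independent of $y$ and $z$. The connection is traceless and has only $y,z$ components, so the wave equation has no term of order $c$. The frame components are thus plane waves, $(\epsilon_A\bar\epsilon_B+\delta e_{AB})e^{ik\cdot x}$, with $\delta e=O(c)$ fixed by transversality:

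$$
ik^A\delta e_{AB}+\epsilon^A(\omega_A\bar\epsilon)_B=0,\qquad ik^B\delta e_{AB}+\bar\epsilon^B(\omega_B\epsilon)_A=0.
$$

These conditions are covariant under (2.3) combined with $c\to-c$. Hence $\delta e$ contributes equally on the two sides, and we drop it.

The other terms of order $c$ come from $k\to-i\nabla=k-i\omega$. For each wave they are

$$
-i\Big[(c\cdot k)\,\partial_{k_y}\partial_{k_z}+\sum_{A=y,z}\partial_{k_A}\big((\omega_A\epsilon)\cdot\partial_\epsilon+(\omega_A\bar\epsilon)\cdot\partial_{\bar\epsilon}\big)\Big]\Delta\mathcal A,\tag{3.3}
$$

evaluated at $k_y=k_z=0$. The first term comes from the connection acting on derivative indices.

A wave enters (2.4) through two legs, with momenta $p=k$ and $p'=Dk$. So $\partial_{k_A}=\partial_{p_A}+D_A\partial_{p'_A}$. Using (3.2), the sum of (3.3) over the two waves becomes $-i(\mathcal W+\mathcal X)\Delta\mathcal A$, where

$$
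\mathcal W=\sum_{i=1}^4\Big[(c\cdot p_i)\,\partial_{p_{iy}}\partial_{p_{iz}}+\sum_{A=y,z}\partial_{p_{iA}}\,(\omega_A\xi_i)\cdot\partial_{\xi_i}\Big].
$$

The operator $\mathcal X$ collects the terms whose two derivatives act on different legs of one wave. Each such term carries one explicit factor $D_y$ or $D_z$. The Buscher rules leave $\xi_i$ and $p_i$ unchanged, while they reverse $c$, $D_y$ and $D_z$. Therefore $\mathcal X$ is even under the duality and $\mathcal W$ is odd.

We now include the α′ terms of the rules. In $O(2,2)$, the product of the dualities along $y$ and $z$ equals the product along $(y\pm z)/\sqrt2$. So its action on the bulk fields can be computed on these two circles, for which $\sigma=\pm\ell$. Linearizing (2.2) about $\sigma=\ell$ gives

$$
\delta\sigma\to-(1-2i\alpha'c\cdot k)\,\delta\sigma,\qquad V_\mu\to(1-i\alpha'c\cdot k)\,W_\mu,\qquad W_\mu\to(1-i\alpha'c\cdot k)\,V_\mu ,
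$$

up to gauge transformations. Let $P$ exchange $\hat y$ and $\hat z$ and annihilate the other directions. The correction multiplies both $\epsilon$ and $\bar\epsilon$ by $1-i\alpha'(c\cdot k)P$. By (3.2) this is

$$
\xi_i\to\big[1-i\alpha'(c\cdot p_i)P\big]\xi_i .
$$

Higher corrections to the rules cannot contribute. A term of order $\alpha'^m$ that is linear in $c$ and in the wave has $2m-1$ momenta. At most one contracts with $c$, and all their other contractions vanish. For $m\geq2$ the only possibility is $e_{\mu\nu}\propto k_\mu k_\nu$, which is pure gauge.

Equating the two sides of the duality gives

$$
2\,\mathcal W\,\Delta\mathcal A=\alpha'\sum_i(c\cdot p_i)\,(P\xi_i)\cdot\partial_{\xi_i}\Delta\mathcal A .\tag{3.4}
$$

Condition (3.2) can be met for tangent $c$ and for transverse $c$. By linearity, (3.4) holds for every $c$.

Set $\xi_i=\hat y$ and $\xi_j=\hat z$, and take the other two polarizations orthogonal to the torus. Removing $c$, we obtain the vector identity

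$$
\mathcal W_{ij}\,\Delta\mathcal A=\frac{\alpha'}2\,(p_i+p_j)\,\partial_{\xi_i\xi_j}\Delta\mathcal A,\tag{3.5}
$$

$$
\mathcal W_{ij}=\sum_{m\ne i,j}\Big[p_m\,\partial_{\xi_ip_m}\partial_{\xi_jp_m}+\xi_m\big(\partial_{\xi_ip_m}\partial_{\xi_j\xi_m}+\partial_{\xi_i\xi_m}\partial_{\xi_jp_m}\big)\Big]-\partial_{\xi_jp_i}\frac{\partial}{\partial\xi_i}-\partial_{\xi_ip_j}\frac{\partial}{\partial\xi_j}.
$$

Here $\partial_{vw}$ is the derivative with respect to the contraction $v\cdot w$, and $\partial/\partial\xi$ is the vector gradient. Differential operators of this general kind have been studied for gluon amplitudes in [13, 14]. Note that $\mathcal W_{ij}$ commutes with functions of $s$ and $t$.

### 3.2 Solution

From here on we set $\alpha'=2$ and write $s_{ij}=p_i\cdot p_j$. Then $s_{12}=s$, $s_{14}=t$ and $s_{13}=u$. Define

$$
F_i^{\mu\nu}=p_i^\mu\xi_i^\nu-\xi_i^\mu p_i^\nu,\qquad f_{ij}=s_{ij}\,\xi_i\cdot\xi_j-(\xi_i\cdot p_j)(\xi_j\cdot p_i),\qquad\hat f_{ij}=f_{ij}/s_{ij}.
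$$

Following [15], we split each polarization into a part $n_i$ orthogonal to all the momenta and a part in their three-dimensional span. Modulo gauge transformations, the second part is a single number $g_i$. With $N^2=2stu$ we normalize it by

$$
Ng_1=p_2F_1p_3,\quad Ng_2=p_3F_2p_1,\quad Ng_3=p_1F_3p_2,\quad Ng_4=p_3F_4p_2 .
$$

Within the span, $F_i^{\mu\nu}=g_i\,\varepsilon^{\mu\nu\rho}p_{i\rho}$. It follows that $\hat f_{ij}=n_i\cdot n_j+g_ig_j$.

The general gauge invariant amplitude therefore has ten coefficients:

$$
\Delta\mathcal A=x_sZ_s+x_tZ_t+x_uZ_u+\sum_{i<j}y_{ij}\,\hat f_{ij}\,g_mg_n+w\,g^4 .\tag{3.6}
$$

Here $Z_s=\hat f_{12}\hat f_{34}$, $Z_t=\hat f_{14}\hat f_{23}$, $Z_u=\hat f_{13}\hat f_{24}$ and $g^4=g_1g_2g_3g_4$. The legs $m,n$ are those other than $i,j$.

Using $Ng_1=s\,\xi_1\cdot p_3-u\,\xi_1\cdot p_2$ and $Ng_2=t\,\xi_2\cdot p_1-s\,\xi_2\cdot p_3$, direct differentiation gives

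$$
\begin{aligned}
&\mathcal W_{12}\,\hat f_{12}=\frac{p_1+p_2}{s},\qquad\mathcal W_{12}(g_1g_2)=\frac{p_1+p_2}{2s},\qquad\mathcal W_{12}(\hat f_{13}\hat f_{24})=0,\\
&\mathcal W_{12}(\hat f_{13}g_2)=\frac{u\,\xi_3-(\xi_3\cdot p_1)\,p_3}{N},\qquad\mathcal W_{12}(\hat f_{23}g_1)=-\frac{t\,\xi_3-(\xi_3\cdot p_2)\,p_3}{N}.
\end{aligned}
$$

The remaining cases follow from $3\leftrightarrow4$, which also sends $N\to-N$.

The component of (3.5) along $n_3$ gives $u\,y_{13}=t\,y_{23}$. Using all pairs of legs, we find

$$
y_{ij}=\lambda/s_{ij}
$$

for a single function $\lambda$. The terms with $y_{13}$ and $y_{23}$ then add up to $\lambda\,p_3\,g_3g_4/(tu)$, because $Ng_3=u\,\xi_3\cdot p_2-t\,\xi_3\cdot p_1$. The terms with $y_{14}$ and $y_{24}$ give the same expression with $p_4$ in place of $p_3$. Since $p_3+p_4=-p_1-p_2$, equation (3.5) for the pair $(1,2)$ reduces to

$$
\Big(\frac{x_s}{s}+\frac{\lambda}{2s^2}\Big)\hat f_{34}+\Big(\frac{\lambda}{s^2}+\frac{w}{2s}-\frac{\lambda}{tu}\Big)g_3g_4=x_s\,\hat f_{34}+\frac\lambda s\,g_3g_4 .
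$$

Hence

$$
x_s=-\frac{\lambda}{2s(1-s)},\qquad w=2\lambda\Big(\frac{s^2-tu}{stu}+1\Big).
$$

The expression for $w$ is totally symmetric, because $s^2-tu=\frac12(s^2+t^2+u^2)$. So the other pairs give the same $w$, and they fix $x_t$ and $x_u$.

The solutions of (3.5) are therefore exactly the scalar multiples of one tensor. Choosing $\lambda=4stu$ and writing $Y_s=\hat f_{12}g_3g_4+\hat f_{34}g_1g_2$, with $Y_t$ and $Y_u$ defined likewise, this tensor is

$$
\mathcal K=\sum_{\rm cyc}\Big[-\frac{2tu}{1-s}Z_s+4tu\,Y_s\Big]+\big[4(s^2+t^2+u^2)+8stu\big]g^4 .\tag{3.7}
$$

The coefficient of $(\xi_1\cdot\xi_2)(\xi_3\cdot\xi_4)$ in $\mathcal K$ is $-2tu/(1-s)$, and those of the other two pairings are its permutations. The polynomials $tu$, $su$ and $st$ have no common factor. Since $\Delta\mathcal A$ is polynomial at each order, the lowest term of the multiplier must be a polynomial. We will see in (4.2) that $\mathcal K$ is itself polynomial at each order. Subtracting the lowest term times $\mathcal K$ and repeating, we conclude that $\Delta\mathcal A$ is a power series in $s,t$ times $\mathcal K$.

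Appendix A shows that the string amplitude is $\big(\frac1{st}+\Psi\big)\mathcal K/16$, with $\Psi$ given by (1.4). Comparing any admissible action with the string action, we obtain

$$
\mathcal A=\frac1{16}\Big(\frac1{st}+\Psi(s,t)\Big)\mathcal K\tag{3.8}
$$

for some power series $\Psi$. At order $\alpha'^n$ the new part of $\Psi$ is homogeneous of degree $n-2$, so it has $n-1$ coefficients. For two gravitons, the structure $(\epsilon_1\cdot D\epsilon_1)(\epsilon_2\cdot D\epsilon_2)$ already determines $\Psi$.

## 4 Covariant couplings in the string frame

We first write $\mathcal K$ in terms of field strengths. Let

$$
O_u={\rm tr}(F_1F_2F_3F_4),\qquad O_t={\rm tr}(F_1F_2F_4F_3),\qquad O_s={\rm tr}(F_1F_3F_2F_4).
$$

Also let $U_1=(p_2F_1p_3)\,{\rm tr}(F_2F_3F_4)$, which is symmetric in $2,3,4$, and define $U_2,U_3,U_4$ by permutation.

Within the span of the momenta, $F_iF_j=g_ig_j(p_jp_i^T-s_{ij})$. In a trace, $n_i$ can contract only with $n_j$ from an adjacent factor. These two facts give

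$$
\begin{aligned}
O_u&=t^2Z_s+s^2Z_t+2tu\,Y_s+2su\,Y_t+4u^2g^4,\\
U_1&=-2stu\big(\hat f_{23}g_1g_4+\hat f_{24}g_1g_3+\hat f_{34}g_1g_2-2g^4\big).
\end{aligned}\tag{4.1}
$$

Substitution in (3.7) yields $\mathcal K=K_0+K_1+K_2$, where

$$
\begin{aligned}
K_0&=\sum_{\rm cyc}\big(O_s-f_{12}f_{34}\big)=\sum_{\rm cyc}\big(-2tu\,Z_s+4tu\,Y_s+4s^2g^4\big),\\
K_1&=2\sum_{\rm cyc}s\,O_s-\sum_iU_i=stu\Big(8g^4-2\sum_{\rm cyc}Z_s\Big),\\
K_2&=-\frac{2tu}{1-s}f_{12}f_{34}-\frac{2su}{1-t}f_{14}f_{23}-\frac{2st}{1-u}f_{13}f_{24}.
\end{aligned}\tag{4.2}
$$

The tensor $K_0$ is the kinematic factor of the type II amplitude [12].

The terms of order $\alpha'^0$ and $\alpha'$ in (3.8) are $(K_0+K_1)/(16st)$. By [2, 3] they are reproduced by the DBI action and (1.1). At higher order there are only two exchange diagrams. This is because (1.1) does not correct the open string propagators, and its linear term is a total derivative.

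**Open string channel.** Insert $\Omega^i{}_{ab}=\partial_a\partial_bX^i+\Gamma^i_{ab}$ in (1.1) and integrate by parts. With the factor $-T_p$ removed, the terms that involve the transverse scalars are

$$
\tfrac12\,\partial_aX^i\partial^aX_i+X^i\partial_i\Theta,\qquad\Theta=R^{ab}{}_{ab}+2\partial^a\partial_a\phi ,
$$

together with the DBI mixing term, which contributes only at lower order. On the two waves, $\Theta$ equals $f_{12}/4$ and $f_{34}/4$. Since $k_\parallel^2=s/2$ and $k_{1\perp}\cdot k_{2\perp}=t+s/2$, the exchange of $X^i$ between two of these vertices gives

$$
\mathcal A_{\rm open}=\frac{k_{1\perp}\cdot k_{2\perp}}{k_\parallel^2}\,\Theta_1\Theta_2=\frac{t-u}{16\,s}\,f_{12}f_{34}.\tag{4.3}
$$

**Closed string channel.** On the wave (2.1), $\hat R_{\mu\nu\rho\lambda}=\frac12F_{\mu\nu}\bar F_{\rho\lambda}$, where $F$ and $\bar F$ are built from $\epsilon$ and $\bar\epsilon$. For a third field strength $F$ with momentum $k_1+k_2$ and polarization $\epsilon$,

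$$
{\rm tr}(F_1F_4F)=-f_{14}\,\epsilon\cdot(k_1-k_2).
$$

The coupling (1.2) has coefficient $1/6$ at $\alpha'=2$. It therefore produces the conserved source

$$
j^{\mu\nu}=\tfrac18\,f_{14}f_{23}\,(k_1-k_2)^\mu(k_1-k_2)^\nu .
$$

The field equations are solved by a transverse field with $\frac12\Box e^{\mu\nu}+j^{\mu\nu}=0$ and $\phi=\frac14e^\mu{}_\mu$. This gives $e^{\mu\nu}=j^{\mu\nu}/t$. The linear DBI coupling is $\frac12h^a{}_a-\phi=\frac14D^{\mu\nu}e_{\mu\nu}$, so

$$
\mathcal A_{\rm closed}=\frac{s-u}{16\,t}\,f_{14}f_{23}.\tag{4.4}
$$

**Contact terms.** Subtract the terms of order $\alpha'^0$ and $\alpha'$, and the exchanges (4.3) and (4.4), from (3.8). Both massless poles cancel, which checks the coefficients in (1.1) and (1.2) against (3.7). The remainder is

$$
16\,\mathcal A_{\rm contact}=\Big(1-\frac{2u}{1-s}\Big)f_{12}f_{34}+\Big(1-\frac{2u}{1-t}\Big)f_{14}f_{23}-\frac{2}{1-u}f_{13}f_{24}+\Psi\,\mathcal K .\tag{4.5}
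$$

On the first wave $\mathcal R_{\mu\nu\rho\lambda}=\frac12F_{1\mu\nu}F_{2\rho\lambda}$, and on the second $\mathcal R_{\mu\nu\rho\lambda}=\frac12F_{4\mu\nu}F_{3\rho\lambda}$. With one factor evaluated on each wave,

$$
(I_s,I_t,I_u)=(f_{12}f_{34},\,f_{14}f_{23},\,f_{13}f_{24}),\qquad(J_s,J_t,J_u)=(O_s,O_t,O_u),
$$

$$
U_1+U_2=-4\big(\mathcal R_{\mu\nu\rho\lambda}+\mathcal R_{\rho\lambda\mu\nu}\big)_1\,\big(D^{\nu\kappa}\nabla^\mu\nabla_\kappa r^{\rho\lambda}\big)_2 .
$$

Exchanging the waves in the last formula gives $U_3+U_4$. A quadratic Lagrangian contributes once for each assignment of the waves, so (4.5) corresponds to the Lagrangian $(\mathcal L_0+\Psi\mathcal L_1)/32$. Restoring the factor $(\alpha'/2)^2$ gives (1.3). This proves statements (a) and (b).

To obtain (1.5), set $s=t=u=0$ in the coefficients. The tensor $Q$ is odd under the exchange of its two index pairs, because $dH=0$. Hence

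$$
I_t=R_+^2+R_-^2+Q_+^2+Q_-^2,\qquad I_u=R_+^2-R_-^2-Q_+^2+Q_-^2 .
$$

On shell $r=4\Theta$, and (1.5) follows.

Finally we prove (c). Under the linear Buscher rules, $\hat R_{\mu\nu\rho\lambda}$ changes sign once for each of its last two indices that equals $y$. The component $D_{yy}$ also changes sign. So $\mathcal R_{\mu\nu\rho\lambda}$ is invariant off shell. The derivatives in (1.3) are unaffected, since nothing depends on $y$. The bulk coupling (1.2) is invariant at cubic order for the same reason.

The nonlinear terms of the rules begin at second order in the fields. At the order considered, they act only on the linear brane terms and the quadratic bulk terms. Up to total derivatives these belong to the leading actions, and their variation is cancelled within orders $\alpha'^0$ and $\alpha'$, as shown in [1, 2]. The complete action is therefore invariant at second order in the fields on the brane, to all orders in α′.

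## A S-matrix element of two closed strings

The disk amplitude of two massless closed strings was computed in [3]. Here we put it in the form (3.8), and in doing so we check the identity (3.5) independently of T-duality.

By the doubling trick, the amplitude is the integral over $z_2\in(0,1)$, at $(z_1,z_3,z_4)=(0,1,\infty)$, of

$$
\prod_{i<j}|z_{ij}|^{s_{ij}}\;\exp\Big(\sum_{i<j}\frac{\xi_i\cdot\xi_j}{z_{ij}^2}+\sum_{i\ne j}\frac{\xi_i\cdot p_j}{z_{ij}}\Big)\bigg|_{\rm multilinear},\tag{A.1}
$$

with the usual $SL(2)$ Jacobian. The dependence on $\xi_1$ and $\xi_2$ is through

$$
\frac{\xi_1\cdot\xi_2}{z_{12}^2}+(\xi_1\cdot q_1)(\xi_2\cdot q_2),\qquad q_1=\frac{p_2}{z_{12}}+\sum_{m=3,4}\Big(\frac{p_m}{z_{1m}}+\frac{\xi_m}{z_{1m}^2}\Big),
$$

where $q_2$ is obtained from $q_1$ by $1\leftrightarrow2$. Acting with $\mathcal W_{12}$ gives

$$
\sum_{m=3,4}\Big[\frac{p_m}{z_{1m}z_{2m}}+\frac{\xi_m}{z_{1m}z_{2m}}\Big(\frac1{z_{1m}}+\frac1{z_{2m}}\Big)\Big]+\frac{q_1-q_2}{z_{12}}=\frac{p_1+p_2}{z_{12}^2}.
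$$

The equality follows from $z_{1m}^{-1}-z_{2m}^{-1}=-z_{12}/(z_{1m}z_{2m})$. The right-hand side is $(p_1+p_2)\,\partial_{\xi_1\xi_2}$ acting on the same expression. So the world-sheet integrand obeys (3.5), with exactly the coefficient that the corrected Buscher rules (2.2) require.

The integrated amplitude is gauge invariant, so by section 3.2 it is a scalar multiple of $\mathcal K$. This agrees with the known form of the bosonic four-gluon amplitude [16]. To find the multiple, take the coefficient of $(\xi_1\cdot\xi_2)(\xi_3\cdot\xi_4)$:

$$
\int_0^1dx\;x^{s-2}(1-x)^t=\frac{\Gamma(s)\Gamma(t)}{\Gamma(1+s+t)}\,\frac{tu}{1-s}.
$$

The corresponding coefficient in $\mathcal K$ is $-2tu/(1-s)$.

The overall constant is fixed by the DBI action. The Taylor expansion of its linear term couples $X^i$ to $\frac14\partial_i(D^{\mu\nu}e_{\mu\nu})$. The exchange of $X^i$ then gives the pole $t/(8s)$ in the coefficient of $(\xi_1\cdot\xi_2)(\xi_3\cdot\xi_4)$. Therefore

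$$
\mathcal A=\frac1{16}\,\frac{\Gamma(s)\Gamma(t)}{\Gamma(1+s+t)}\,\mathcal K ,
$$

which is (3.8) with $\Psi$ given by (1.4).
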